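\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\def\pack{\mathbf{Pack}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\fA{\mathfrak{A}}

\begin{document}

\title{No complexity dichotomy for perfect packings in dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $k$-graph $F$ and a constant $\delta$, let $\pack(F,\delta)$ be the problem of deciding whether an $n$-vertex $k$-graph of minimum codegree at least $\delta n$ has a perfect $F$-packing. Beginning with the theorem of Hell and Kirkpatrick, many of these problems have been classified as either polynomial time solvable or NP-complete.

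We show that, unless P$=$NP, this classification cannot be completed. For every $k\ge 7$ and every rational $\delta\in(0,1/k)$ we prove that: (i) there is a connected $k$-partite $k$-graph $F$ for which $\pack(F,\delta)$ is neither in P nor NP-hard; (ii) no algorithm can decide, given $F$, whether $\pack(F,\delta)$ is in P; (iii) under the Exponential Time Hypothesis, for each $j\ge2$ the best running time for some $\pack(F,\delta)$ is $2^{\Theta(\log^j n)}$.

All three results come from a general theorem which encodes a first-order sentence in a single $k$-graph. It also shows, unconditionally, that the error term in Mycroft's codegree threshold for perfect packings can be $\log\log n+O(1)$, or can tend to infinity more slowly than any prescribed computable function.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{$k$-graph} $H$ is a hypergraph all of whose edges have exactly $k$ vertices. If $F$ is another $k$-graph, then an \emph{$F$-packing} in $H$ is a set of pairwise disjoint copies of $F$, and it is \emph{perfect} if no vertex of $H$ is left uncovered. Taking $F$ to be one edge gives the notion of a perfect matching.

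For graphs, the complexity of detecting a perfect $F$-packing is described by a dichotomy theorem of Hell and Kirkpatrick~\cite{HeKi}: the problem is in P if every component of $F$ has at most two vertices, and is NP-complete otherwise. For $k\ge3$ even the perfect matching problem is NP-complete~\cite{karp}. A minimum degree condition on $H$ can make these problems tractable, and much work has gone into locating the border between the easy and the hard cases. In this paper we show that there are cases which are neither.

\subsection{Perfect packings in dense hypergraphs}
For a set $X$ of $k-1$ vertices of $H$, let $N(X)$ be the set of \emph{neighbours} of $X$, that is, of vertices $z$ such that $X+z:=X\cup\{z\}$ is an edge. The \emph{minimum codegree} $\delta_{k-1}(H)$ is the least value of $|N(X)|$. Let $\pack(F,\delta)$ be the problem of deciding whether an $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\delta n$ has a perfect $F$-packing. (Inputs violating the degree condition are rejected.)

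Suppose first that $F$ is an edge and $k\ge3$. Szyma\'nska~\cite{Szy} proved NP-completeness for $\delta<1/k$. Following work of Karpi\'nski, Ruci\'nski and Szyma\'nska~\cite{KRS}, a polynomial time algorithm was given by Keevash, Knox and Mycroft~\cite{KKM} for $\delta>1/k$, and by Han~\cite{Han} for $\delta=1/k$. For the other types of minimum degree, Gan and Han~\cite{GanHan} proved tractability above the threshold for a perfect fractional matching, whose value is now known (see~\cite{MS}).

For graphs $F$, K\"uhn and Osthus~\cite{KO} obtained hardness results and Yuster~\cite{Yuster} asked whether a specific dichotomy holds. Han and Treglown~\cite{HT} showed that the tractable range is larger than the one he proposed. They also treated $k$-partite $k$-graphs. Here a \emph{$k$-partite realisation} of $F$ is a partition of $V(F)$ into $k$ classes, each meeting every edge once, and $\sigma(F)$ is the smallest size of a class in any realisation, divided by $|V(F)|$.

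\begin{theorem}[Han and Treglown~\cite{HT}]\label{thm:HT}
Let $k\ge3$ and let $F$ be a $k$-partite $k$-graph. If $\delta>\sigma(F)$ then $\pack(F,\delta)$ is in P. If $\delta<\sigma(F)$ and $F$ is complete $k$-partite, then $\pack(F,\delta)$ is NP-complete.
\end{theorem}

These results are all steps towards a dense version of the Hell--Kirkpatrick theorem, that is, towards a positive answer to the following problem.

\begin{problem}\label{prob}
Is every problem $\pack(F,\delta)$ either in P or NP-complete? Is there an effective criterion which tells the two cases apart?
\end{problem}

\subsection{Intermediate packing problems}
Assuming P$\ne$NP, we answer both questions in the negative, already within the class of $k$-graphs in Theorem~\ref{thm:HT}. \emph{In Theorems~\ref{thm:ladner}--\ref{thm:error}, $k\ge7$ is any integer and $\delta\in(0,1/k)$ is any rational number.}

\begin{theorem}\label{thm:ladner}
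If P$\ne$NP, then there is a connected $k$-partite $k$-graph $F$ with $\sigma(F)=\delta$ such that $\pack(F,\delta)$ is neither in P nor NP-hard, even under Turing reductions. Moreover, $\pack(F,\delta')$ is NP-complete for all $\delta'<\delta$ and is in P for all $\delta'>\delta$.
\end{theorem}

Ladner~\cite{Ladner} proved that NP contains intermediate problems if P$\ne$NP. His examples are defined by diagonalisation, whereas the problem in Theorem~\ref{thm:ladner} is specified by one finite hypergraph.

\begin{theorem}\label{thm:undec}
From a Turing machine one can compute a connected $k$-partite $k$-graph $F$ such that $\pack(F,\delta)$ is NP-complete if the machine halts on the empty input, and is in P otherwise. So if P$\ne$NP, it is undecidable whether $\pack(F,\delta)$ is in P for a given $F$.
\end{theorem}

The Exponential Time Hypothesis (ETH)~\cite{IPZ} says that for some $c>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{cN})$. Under ETH we obtain infinitely many different complexities.

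\begin{theorem}\label{thm:eth}
For every integer $j\ge2$ there is a connected $k$-partite $k$-graph $F$ such that $\pack(F,\delta)$ can be solved in time $2^{O(\log^jn)}$, but not in time $2^{o(\log^jn)}$ unless ETH fails.
\end{theorem}

\subsection{The error term in the codegree threshold}
For $n$ divisible by $|V(F)|$, let $\delta(n,F)$ be the least minimum codegree which forces a perfect $F$-packing in an $n$-vertex $k$-graph. Write $\gcd(F)$ for the greatest common divisor of all differences between two class sizes of a $k$-partite realisation of $F$. Mycroft~\cite{Mycroft} proved that $\delta(n,F)\le\sigma(F)n+o(n)$ when $\gcd(F)=1$, and conjectured that the error term is bounded. Gao, Han and Zhao~\cite{GHZ} disproved this with examples in which it is a power of $n$. It turns out that much more can happen. (Logarithms are to base $2$.)

\begin{theorem}\label{thm:error}
Let $f:\mathbb N\to\mathbb N$ be computable, non-decreasing and unbounded. For each of the following statements there is a connected $k$-partite $k$-graph $F$ with $\sigma(F)=\delta$ and $\gcd(F)=1$ such that $e(n):=\delta(n,F)-\delta n$ satisfies it:
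\begin{itemize}
\item[(i)] $e(n)=\Theta(\log n)$;
\item[(ii)] $e(n)=\log\log n+O(1)$;
\item[(iii)] $e(n)\to\infty$, but $e(n)\le f(n)$ for all large $n$.
\end{itemize}
\end{theorem}

\subsection{A general tool for encoding computations}
The four theorems are applications of Theorem~\ref{genthm}. It turns a first-order sentence into a $k$-graph $F$, in such a way that the sizes of the finite models of the sentence govern both the error term $e(n)$ and the size of the hardest set packing instance that fits inside an instance of $\pack(F,\delta)$.

We build on several earlier ideas. Hard instances were attached to a space barrier in~\cite{Szy, HT}. Gao, Han and Zhao~\cite{GHZ} raised the codegree of a space barrier by putting a sparse $k$-graph in its large part, and we also use their stability result. The diagonalisation behind Theorem~\ref{thm:ladner} is Impagliazzo's proof of Ladner's theorem (see~\cite{AB}). Results in a similar spirit are known in other settings: Bodirsky and Grohe~\cite{BG} ruled out a dichotomy for constraint satisfaction over infinite domains, while Hatami and Norine~\cite{HN} and Li and Liu~\cite{LL} proved undecidability theorems for homomorphism densities and for hypergraph Tur\'an problems respectively.

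We state Theorem~\ref{genthm} in Section~\ref{sec:gen} and gather known results in Section~\ref{sec:tools}. The $k$-graph $F$ is built in Sections~\ref{sec:diag} and~\ref{sec:F}, and the two parts of Theorem~\ref{genthm} are proved in Sections~\ref{sec:hard} and~\ref{sec:alg}. Section~\ref{sec:app} contains the deductions of Theorems~\ref{thm:ladner}--\ref{thm:error}.

\section{The general encoding theorem}\label{sec:gen}

\subsection{Sentences and their models}
Let $\varphi$ be a first-order sentence which uses equality and finitely many relation symbols, including a unary symbol $U$. By a \emph{model} we always mean a finite model with at least two elements. For a model $\fA$ of $\varphi$, let $|\fA|$ be its number of elements and let $u(\fA)$ be the number of them which satisfy $U$. Define
\[
g(n):=\max\{u(\fA): \fA \text{ is a model of }\varphi\text{ with }|\fA|\le n\},
\]
where $g(n):=0$ if there is no such model.

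\subsection{Set packing}
An instance $(\cS,s)$ of \emph{triple packing} asks whether a family $\cS$ of $3$-sets has $s$ pairwise disjoint members, where $s\ge1$. This problem is NP-complete~\cite{karp}. An instance of \emph{weighted $m$-set packing} consists of a family of $m$-sets with weights in $\{1,\dots,m\}$ and a \emph{target} $s\ge1$. It asks for pairwise disjoint members of total weight at least $s$.

\subsection{Statement of the general encoding theorem}

\begin{theorem}[Encoding Theorem]\label{genthm}
Given $k\ge7$, a rational $\delta\in(0,1/k)$ and a sentence $\varphi$, one can compute a connected $k$-partite $k$-graph $F$ with $\sigma(F)=\delta$ and $\gcd(F)=1$ such that the following hold for $m:=|V(F)|$ and some constant $C$.
\begin{itemize}
\item[(i)] Given a model $\fA$ of $\varphi$, an instance $(\cS,s)$ of triple packing and a multiple $n$ of $m$ with $n\ge(|\fA|+|\cS|+s)^C$, one can construct in time $n^{O(1)}$ an $n$-vertex $k$-graph $H$ with
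\[
\delta_{k-1}(H)\ge\delta n-s+u(\fA)-k
\]
which has a perfect $F$-packing if and only if $\cS$ has $s$ disjoint members. If no model is given, this holds with $2$ and $0$ in place of $|\fA|$ and $u(\fA)$.
\item[(ii)] There is a polynomial time algorithm which, given an $n$-vertex instance of $\pack(F,\delta)$, either solves it or outputs an equivalent instance of weighted $m$-set packing with target at most $2g(n)+C$. Moreover, $\delta(n,F)\le\delta n+g(n)+C$.
\end{itemize}
\end{theorem}

Here is the idea. The only difficult inputs $H$ are close to a space barrier: there is a set $A$ of $\delta n-s$ vertices whose complement $B$ is sparse, and a perfect packing needs copies of $F$ which together use $s$ fewer vertices of $A$ than usual. The codegree condition then gives two kinds of information.

First, a $(k-1)$-set consisting of $x,y\in B$ and $k-3$ vertices of $A$ has many neighbours in $A$ or many in $B$. We read these alternatives as `$x$ equals $y$' and `$x$ differs from $y$'. Both are witnessed by the \emph{presence} of edges, so a copy of $F$ can test for either. Second, every $(k-1)$-set in $B$ has at least $s$ neighbours in $B$. These neighbours serve as the values of a binary operation, and so play the role of existential quantifiers.

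We design $F$ so that each local violation of $\varphi$ gives a copy of $F$ which saves many vertices of $A$. If there are many disjoint violations, then $H$ has a perfect packing. If not, then deleting them leaves a model of $\varphi$, which forces $s\le 2g(n)+C$.

\section{Useful tools}\label{sec:tools}
We write $K(a_1,\dots,a_k)$ for the complete $k$-partite $k$-graph with classes of sizes $a_1,\dots,a_k$. The notation $\alpha\ll\beta$ means that $\alpha>0$ is sufficiently small in terms of $\beta$.

The first lemma is the non-extremal case of~\cite[Theorem 1.3]{GHZ}. It is deduced there from~\cite[Lemmas 3.1 and 3.2]{GHZ}, and these require no more than the codegree stated here.

\begin{lemma}[\cite{GHZ}]\label{lem:GHZ}
Let $k\ge3$ and let $K$ be a complete $k$-partite $k$-graph on $m$ vertices with $\gcd(K)=1$. Suppose that $1/n\ll\xi\ll1/m$ and $m\mid n$. If an $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\sigma(K)n$ has no perfect $K$-packing, then some set $B$ of $(1-\sigma(K))n$ vertices spans at most $\xi\binom{|B|}{k}$ edges.
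\end{lemma}

\begin{lemma}[Erd\H{o}s~\cite{erdos}]\label{lem:erdos}
Fix $\eta>0$ and a complete $j$-partite $j$-graph $K$. For large $n$, every $j$-graph with at most $n$ vertices and at least $\eta n^j$ edges contains $K$.
\end{lemma}

\begin{lemma}[Daykin and H\"aggkvist~\cite{DH}]\label{lem:DH}
An $m$-partite $m$-graph with classes of size $N$ has a perfect matching if every vertex lies in at least $(1-1/m)N^{m-1}$ edges.
\end{lemma}

The next two lemmas are standard, and we only recall the arguments.

\begin{lemma}\label{lem:kernel}
Fix $m$. An instance of weighted $m$-set packing of size $N$ with target $s$ can be solved in time $2^{O(s)}N^{O(1)}$, and can be reduced in polynomial time to an equivalent instance of size $(2s)^{O(1)}$.
\end{lemma}

\begin{proof}
A minimal solution has at most $s$ sets and covers at most $ms$ points, so the first statement follows by colour-coding~\cite{AYZ}. If more than $m!(ms)^m$ sets have the same weight, then by the sunflower lemma~\cite{ER} we can find $ms+1$ of them forming a sunflower. Any one of these may be discarded, since in a minimal solution it can be replaced by one of the others. Repeating this proves the second statement.
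\end{proof}

For a deterministic Turing machine with a single one-way infinite tape, let $T(j)$ be two more than the maximum of $j$ and the running time on input $1^j$. So $T(j)=\infty$ if the machine does not halt on this input.

\begin{lemma}[Trakhtenbrot, see {\cite[Chapter 9]{Libkin}}]\label{lem:TM}
From such a machine one can compute a sentence $\varphi$ which has a model $\fA$ with $|\fA|=N$ and $u(\fA)=j$ if and only if $N\ge T(j)$. This model can be constructed in time $N^{O(1)}$. In particular, $g(n)$ is the largest $j$ with $T(j)\le n$, or $0$ if there is none.
\end{lemma}

\begin{proof}
The sentence says that the elements are linearly ordered, and that $U$ is an initial segment omitting the last two elements. It also says that certain binary relations, whose arguments are a time and a tape cell, record the run of the machine on the input marked by $U$, and that this run halts before the last time.
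\end{proof}

\begin{lemma}[Impagliazzo, see {\cite[Section 3.3]{AB}}]\label{lem:pad}
If P$\ne$NP, then there is a function $h:\mathbb N\to\mathbb N$ tending to infinity, with $h(\ell)$ computable in time $\ell^{O(1)}$, such that the following language is not in P:
\[
\mathrm{SAT}_h:=\{\chi\,0\,1^{\ell^{h(\ell)}}:\chi\text{ is a satisfiable Boolean formula of length }\ell\}.
\]
\end{lemma}

\section{From sentences to forbidden diagrams}\label{sec:diag}
Until the end of Section~\ref{sec:alg} we fix $k$, $\delta$ and $\varphi$ as in Theorem~\ref{genthm}.

\subsection{One binary operation}
An \emph{algebra} is a triple $(M,*,U)$, where $M$ is a finite set, $*$ is a binary operation on $M$ with $x*x=x$ for all $x$, and $U\subseteq M$. A \emph{rule} is a quantifier-free formula $\psi(u,v,w,x_1,\dots,x_r)$ built from $*$ and equality. An algebra \emph{obeys} $\psi$ if $\psi$ holds for all $u,v,w\in U$ and $x_1,\dots,x_r\in M$.

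\begin{lemma}\label{lem:rule}
One can compute a rule $\psi$ with the following properties.
\begin{itemize}
\item[(a)] If an algebra $(M,*,U)$ with $|U|\ge2$ obeys $\psi$, then $|U|\le g(|M|)$.
\item[(b)] From a model $\fA$ of $\varphi$ one can construct in time $|\fA|^{O(1)}$ an algebra which obeys $\psi$ and has $|M|\ge k$ and $|U|=u(\fA)$.
\end{itemize}
\end{lemma}

\begin{proof}
Using new function symbols, replace $U(x)$ in $\varphi$ by $f_1(x)=x$, and replace every other relation $E(\bar x)$ by $f_E(\bar x)=f'_E(\bar x)$. On a set with at least two elements any relations can be represented like this. After introducing Skolem functions we obtain a sentence $\forall x_1\dots\forall x_r\,\theta$, where $\theta$ is quantifier-free and uses function symbols $f_1,\dots,f_q$ of arities $r_1,\dots,r_q$. By adding dummy variables and symbols we may assume that $q\ge k$ and $1\le r_i\le r$ for all $i$.

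Define the terms $c_1:=u*v$ and $c_{i+1}:=u*c_i$, and put
\[
\hat f_i(y_1,\dots,y_{r_i}):=(\cdots((c_i*y_1)*y_2)\cdots)*y_{r_i}.
\]
Let $\hat\theta$ be $\theta$ with each $f_i$ replaced by $\hat f_i$, and let $D(y)$ be the formula `$y=u$ or $u*y=c_1$'. The rule $\psi$ says that if $u\ne v$, then
\begin{itemize}
\item $D(w)$ holds and $\hat f_1(w)=w$;
\item if $D(x_1),\dots,D(x_r)$ hold, then so do $\hat\theta$ and $D(\hat f_i(x_1,\dots,x_{r_i}))$ for all $i$.
\end{itemize}

For (a), fix distinct $u,v\in U$. The set defined by $D$ is closed under the $\hat f_i$ and satisfies $\forall\bar x\,\hat\theta$. It contains $U$, and $\hat f_1$ fixes $U$ pointwise. So it carries a model $\fA$ of $\varphi$ with $u(\fA)\ge|U|$.

For (b), let $D$ be the set of elements of $\fA$, and let $U$ be as in $\fA$. Compute functions $f_1,\dots,f_q$ on $D$ satisfying $\forall\bar x\,\theta$, with $U$ as the set of fixed points of $f_1$; each value of a Skolem function is found by exhaustive search. Let $M$ consist of $D$ and all formal words $(i;y_1,\dots,y_j)$ with $1\le i\le q$, $0\le j<r_i$ and $y_1,\dots,y_j\in D$. When $j=0$ we write the word as $(i)$. Put $x*y:=(1)$ for distinct $x,y\in D$, and $x*(i):=(i+1)$ for $x\in D$ and $i<q$. For $y\in D$ put
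\[
(i;y_1,\dots,y_j)*y:=\begin{cases}(i;y_1,\dots,y_j,y)&\text{if }j+1<r_i,\\ f_i(y_1,\dots,y_j,y)&\text{if }j+1=r_i.\end{cases}
\]
Let every remaining product equal its second factor. For any distinct $u,v\in U$ we have $c_i=(i)$, the formula $D(y)$ defines the set $D$, and $\hat f_i=f_i$ on $D$. So this algebra obeys $\psi$.
\end{proof}

\subsection{Diagrams}
Consider a $k$-graph $G$ with an equivalence relation on its vertices. A $(k-1)$-set $X$ is \emph{pure} if it lies within one equivalence class. It has \emph{type $(x,y)$} if it has $k-3$ vertices in the class $x$ and two in a different class $y$. If $M$ is the set of classes, we say that $G$ is \emph{faithful} to an algebra $(M,*,U)$ if
\begin{itemize}
\item[(F1)] no edge meets $k$ different classes;
\item[(F2)] the neighbours of each pure set lie in distinct classes, all belonging to $U$;
\item[(F3)] the neighbours of each set of type $(x,y)$ lie in the class $x*y$.
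\end{itemize}

A \emph{diagram} is a $k$-graph $P$ on at least two vertices in which some pairs are marked \emph{equal} and some other pairs are marked \emph{unequal}, subject to two conditions. The marked pairs must form a connected graph on $V(P)$, and there must be a colouring of $V(P)$ with colours $1,\dots,k$ in which no edge and no marked pair contains two vertices of the same colour. Let $\approx$ be a reflexive and symmetric relation on the vertices of a $k$-graph $G$. An \emph{occurrence} of $P$ in $(G,\approx)$ is an embedding of $P$ in $G$ which sends equal pairs to related pairs and unequal pairs to unrelated pairs.

\begin{lemma}\label{lem:diag}
One can compute a finite set $\cP$ of diagrams and a constant $C_0$ such that the following hold for every $k$-graph $G$ with $k\le|V(G)|\le n$ and every reflexive and symmetric relation $\approx$ on $V(G)$.
\begin{itemize}
\item[(a)] If $\approx$ is an equivalence relation and $G$ is faithful to an algebra which obeys $\psi$, then no member of $\cP$ occurs in $(G,\approx)$.
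\item[(b)] If no member of $\cP$ occurs in $(G,\approx)$, then $\delta_{k-1}(G)\le g(n)+C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{table} is a $k$-partite $k$-graph with an equivalence relation on its vertices. In this proof `class' always means equivalence class, and $[z]$ is the class of $z$. An edge $X+z$ of a table \emph{asserts} that $[z]\in U$ if $X$ is pure, and that $x*y=[z]$ if $X$ has type $(x,y)$. A table is \emph{false} if at least one of the following holds.
\begin{itemize}
\item[(T1)] Some pure set has two equivalent neighbours.
\item[(T2)] Two different values are asserted for the same product.
\item[(T3)] Classes can be substituted for the variables of $\psi$ so that $u,v,w$ are asserted to be in $U$, every product of distinct classes arising in the evaluation of $\psi$ has an asserted value, and with these values $\psi$ fails.
\end{itemize}

We turn a false table $\Gamma$ into a diagram $P(\Gamma)$ as follows. For every pair $y,z$ of its vertices add two new vertices $y',z'$, private to this pair. Mark $yy'$ and $zz'$ as equal. Mark $y'z'$ as equal if $y$ and $z$ are equivalent, and as unequal otherwise. Each new vertex lies in two marked pairs and in no edge, so a $k$-partite realisation of $\Gamma$ extends greedily to the required colouring.

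Let $\ell$ be the number of appearances of $*$ in $\psi$, and put $t:=k(\ell+2)+r$ and $C_0:=kt^2$. The set $\cP$ consists of
\begin{itemize}
\item the diagram $P_1$ with three vertices, no edge, two equal pairs and one unequal pair;
\item the diagram $P_2$ consisting of one edge, all of whose pairs are unequal;
\item the diagrams $P(\Gamma)$ for all false tables $\Gamma$ on at most $t$ vertices.
\end{itemize}

In (a), $P_1$ is excluded by transitivity and $P_2$ by (F1). An occurrence of $P(\Gamma)$ would embed $\Gamma$ in $G$, preserving both equivalence and inequivalence. By (F2) and (F3), (T1) would then fail and all assertions of $\Gamma$ would be true in the algebra. Since the algebra obeys $\psi$, the table $\Gamma$ could not be false.

For (b), we may assume that $d:=\delta_{k-1}(G)\ge C_0$. As $P_1$ does not occur, $\approx$ is an equivalence relation. Call a class \emph{large} if it has at least $t^2$ vertices. At most $k-2$ classes are not large. Indeed, otherwise choose one vertex from each of $k-1$ such classes. Since $P_2$ does not occur, all neighbours of this set lie in the same $k-1$ classes, and so $d<C_0$.

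Let $G'$ be the subgraph induced by the large classes, so that $\delta_{k-1}(G')\ge d-(k-2)t^2\ge t^2$. No subgraph $\Gamma$ of $G'$ on at most $t$ vertices is a false table: as $P(\Gamma)$ has at most $t^2$ vertices, the classes would have room to complete an occurrence of $P(\Gamma)$.

Let $M$ be the set of large classes, and note that any two edges form a $k$-partite $k$-graph. For distinct $x,y\in M$, the failure of (T2) shows that all neighbours in $G'$ of all sets of type $(x,y)$ lie in a single class. Define $x*y$ to be this class, and put $x*x:=x$. Fix a pure set $X_0$ in $G'$ and let $U$ be the set of classes of its neighbours in $G'$. The failure of (T1) gives $|U|\ge d-(k-2)t^2$.

Suppose that $\psi$ fails in $(M,*,U)$ at $u,v,w,x_1,\dots,x_r$. Take the at most three edges $X_0+z$ asserting that $u,v,w\in U$. For each of the at most $\ell$ products of distinct classes needed to evaluate $\psi$, take an edge of $G'$ which asserts its value and is disjoint from all earlier edges. This is possible because classes and neighbourhoods in $G'$ have at least $t^2$ vertices. Finally add a vertex from each $x_i$. The result is $k$-partite and has at most $t$ vertices, and it satisfies (T3), a contradiction. Thus $(M,*,U)$ obeys $\psi$, and Lemma~\ref{lem:rule}(a) gives $d\le g(n)+C_0$.
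\end{proof}

\section{The $k$-graph $F$}\label{sec:F}
Let $R$ be the largest number of vertices of a member of $\cP$. We build $F$ together with a colouring in which every edge receives all the colours $1,\dots,k$. If $x$ and $y$ have different colours, then adding a \emph{block of width $w$} on $xy$ means adding a copy of $K(1,1,w,\dots,w)$ whose singleton classes are $\{x\}$ and $\{y\}$. Its other $k-2$ classes consist of new vertices and receive the remaining $k-2$ colours.

\medskip
\noindent\textbf{Step 1: cores.}
Take disjoint copies of the diagrams $P\in\cP$, each with a colouring as in the definition of a diagram. Add a block of width $3$ on every marked pair. Let $A_P$ be the set consisting of all $k-2$ new classes of each block on an equal pair of $P$, and of $k-3$ of the new classes of each block on an unequal pair of $P$. The \emph{core} $Q_P$ consists of $P$, its blocks, and $|A_P|+2R$ further isolated vertices of colour $1$.

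\medskip
\noindent\textbf{Step 2: links.}
Add vertices $\rho$ and $\pi_P$ $(P\in\cP)$ of colour $1$, and vertices $\rho'$ and $\pi'_P$ $(P\in\cP)$ of colour $2$. Add also a copy $J$ of $K(1,2,3,\dots,3)$, with its classes coloured $1,\dots,k$ in this order. Let $a_0$ be the number of vertices of colour $1$ so far.

We declare some pairs to be \emph{links}. These are $\rho\rho'$, all the pairs $\pi_P\pi'_P$, one pair joining $\rho$ to a vertex of colour $3$ in $J$, and for each $v\in V(Q_P)$ the pair joining $v$ to the following vertex.
\[
\begin{array}{c|cc}
 & v\in A_P & v\notin A_P\\ \hline
v\text{ has colour }1 & \rho' & \pi'_P\\
v\text{ has another colour} & \pi_P & \rho
\end{array}
\]
Add a block of width $a_0+4$ on every link. Exactly one end of each link has colour $1$, so this creates no vertices of colour $1$.

\medskip
\noindent\textbf{Step 3: ballast.}
Add a complete $k$-partite $k$-graph with classes $Y_1,\dots,Y_k$, where $Y_i$ has colour $i$, $\rho\in Y_1$, and all other vertices are new. This completes $F$. Let $m:=|V(F)|$ and let $a$ be the number of vertices of colour $1$. We choose the sizes of the $Y_i$ so that
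\[
a=\delta m,\qquad |Y_i|\ge a+4\ \text{ for } i\ge2,
\]
and so that two colour classes of $F$ differ in size by exactly one. To do this, take $m$ to be a large multiple of the denominator of $\delta$, and give the colour classes $2,\dots,k$ suitable sizes within $2$ of $(1-\delta)m/(k-1)$. As $\delta<1/k$, this exceeds $\delta m$ by an amount linear in $m$.

\medskip
Thus $F$ is $k$-partite and $\gcd(F)=1$. Each $P$ with its blocks is connected and has vertices linked to both $\rho$ and $\pi_P$, which implies that $F$ is connected. We check that $\sigma(F)=\delta$ in Section~\ref{sec:hard}.

The following subsets of $V(F)$ describe the ways in which we will place $F$ in a space barrier. The stated properties are immediate from the table above.
\begin{itemize}
\item $S_0$ is the set of vertices of colour $1$. It has size $a$ and meets every edge exactly once.
\item $S_+$ is obtained from $S_0$ by replacing the first class of $J$ by the second. It has size $a+1$ and meets every edge exactly once.
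\item $S_-:=S_0\setminus V(J)$ has size $a-1$ and meets every edge outside $J$ exactly once.
\item $S_P:=\big(S_0\setminus(V(Q_P)\cup\{\pi_P\})\big)\cup A_P\cup\{\pi'_P\}$ has size at most $a-2R$ and meets every edge outside $Q_P$ exactly once.
\end{itemize}
Note also that an edge outside $Q_P$ has at most one vertex in $Q_P$, and an edge outside $J$ has at most one vertex in $J$, which then has colour $3$.

\section{Proof of the hardness part of Theorem~\ref{genthm}}\label{sec:hard}
Let $(M,*,U)$ be the algebra obtained from $\fA$ by Lemma~\ref{lem:rule}(b). If no model is given, take any algebra with $|M|=k$ and $U=\emptyset$; it obeys $\psi$ vacuously. By choosing $C$ large, we may assume that $n$ is large and that $|M|$, $|\cS|$ and $s$ are at most $n^{1/(10k)}$.

\subsection{The construction}
Split a set of $n$ vertices into sets $A$ and $B$ with $|A|=\delta n-s$. Divide $B$ as evenly as possible into equivalence classes indexed by $M$. The \emph{level} of a set is the number of its vertices in $A$. The $k$-graph $H$ has three kinds of edges.

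\emph{Dense edges.} These are all $k$-sets whose level is not $0$, $2$, $k-3$ or $k-2$; all $k$-sets of level $k-2$ whose two vertices in $B$ are equivalent; and all $k$-sets of level $k-3$ whose three vertices in $B$ are pairwise inequivalent.

\emph{Planted edges.} Fix three equivalence classes, and identify the points of $\cS$ with vertices of the third. For each triple in $\cS$, plant a copy of $J$ whose vertices of colour $k$ form this triple and whose other vertices are private to this copy. Place its vertex of colour $1$ in the first equivalence class, its vertices of colour $2$ in the second, and the rest in the third. Let $Z$ be the set of all vertices used, so $|Z|\le3k|\cS|$.

\emph{Random edges.} Let $d:=\max\{|U|-1,0\}$. For each $(k-1)$-set $X$ we fix $d$ disjoint \emph{target sets} in $B\setminus X$, each of size at least $n^{3/4}$, as follows.
\begin{itemize}
\item[(1)] If $X\subseteq B$ is pure, they are $d$ different classes in $U$, other than the class containing $X$.
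\item[(2)] If $X\subseteq B$ has type $(x,y)$, they are subsets of the class $x*y$.
\item[(3)] If $X\subseteq B$ meets $k-1$ classes, they are subsets of one of these classes.
\item[(4)] Otherwise, they are subsets of a class disjoint from $X$.
\end{itemize}
From each target set choose a vertex $z$, uniformly and independently, and make $X+z$ an edge. We will remove the randomness in Claim~\ref{clm:sparse}.

\begin{claim}\label{clm:faith}
For every outcome, $\delta_{k-1}(H)\ge\delta n-s+|U|-k$, and $H[B]$ is faithful to $(M,*,U)$.
\end{claim}

\begin{proof}
Let $X$ be a $(k-1)$-set of level $j$. Suppose that $j\in\{0,2,k-2\}$, or that $j=k-3$ and the two vertices of $X\cap B$ are equivalent. Then all of $A\setminus X$ lies in $N(X)$; for $j=2$ this uses $k\ge7$. As $X$ also has $d$ neighbours in $B$, we get $|N(X)|\ge|A|-(k-2)+d$. In all other cases the dense edges give $X$ at least $|B|/2\ge\delta n+|U|$ neighbours in $B$.

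Every edge of $H[B]$ is planted or random, and none of them meets $k$ classes. A planted edge meets three classes in $k-2$, $1$ and $1$ vertices, and an edge from (3) meets $k-1$ classes. So these edges contain no $(k-1)$-set which is pure or has a type. Now consider a random edge $X+z\subseteq B$ in which $z$ is alone in its class, as always happens in (1) and (4). Then no $(k-1)$-subset other than $X$ can be pure or have a type.

There remain the edges from (2) with $x*y\in\{x,y\}$. These meet $x$ and $y$ in $k-2$ and $2$, or in $k-3$ and $3$, vertices. Such an edge contains no pure set. Since $k\ge7$, the only way to obtain a set with a type from it is to delete a vertex of $x*y$, and the type is then $(x,y)$. So (F2) and (F3) hold.
\end{proof}

\begin{claim}\label{clm:sparse}
In time $n^{O(1)}$ one can find an outcome with the following property.
\begin{itemize}
\item[$(*)$] Let $K$ be a complete $k$-partite subgraph of $H$ with at least $k-2$ classes of size at least $3$. If $K$ has no dense edge, then it is contained in one planted copy of $J$.
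\end{itemize}
\end{claim}

\begin{proof}
A $k$-set can become a random edge through at most $k$ of the choices, and each choice produces just one edge. So any $j$ given $k$-sets are all random edges with probability at most $(kn^{-3/4})^j$. Hence the expected number of random edges inside $Z$, plus the expected number of copies of $K(1,1,1,3,\dots,3)$ formed by random edges, is at most
\[
|Z|^k\cdot kn^{-3/4}+n^{3k-6}(kn^{-3/4})^{3^{k-3}}<1 .
\]
We are counting polynomially many events, each depending on a bounded number of choices. So the method of conditional expectations finds, in polynomial time, an outcome in which none of them occurs.

Let $K$ be as in $(*)$. If $K$ had a vertex outside $Z$, then the edges of $K$ at this vertex would be random and would contain $K(1,1,1,3,\dots,3)$. So $V(K)\subseteq Z$, and all edges of $K$ are planted. Edges of different planted copies share at most one vertex, whereas any two edges of $K$ are joined by a sequence of edges of $K$ in which consecutive ones share $k-1$ vertices. This proves $(*)$.
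\end{proof}

Fix such an outcome. Since $4k-6>3k-3=|V(J)|$, it follows that
\begin{itemize}
\item[$(**)$] every copy of $K(1,1,4,\dots,4)$ in $H$ has a dense edge.
\end{itemize}

\subsection{The copies of $F$ in $H$}

\begin{claim}\label{clm:copies}
A copy of $F$ in $H$ with fewer than $a$ vertices in $A$ has exactly $a-1$ vertices in $A$ and contains a planted copy of $J$.
\end{claim}

\begin{proof}
Identify $F$ with such a copy. Each $Y_i$ with $i\ge2$ has at least four vertices in $B$. There are no dense edges of level $0$, so $(**)$ shows that $Y_1\subseteq A$. In particular $\rho\in A$, and fewer than $a_0$ vertices outside $Y_1$ lie in $A$. So in the block on any link, every new class has at least four vertices in $B$. There are no dense edges of level $0$ or $2$, so by $(**)$ exactly one end of every link lies in $A$.

Suppose that $\pi_P\in B$ for some $P\in\cP$. Then $\pi'_P\in A$ and $\rho'\in B$, and the links force $V(Q_P)\cap A=A_P$. In particular $V(P)\subseteq B$. The edges of the block on an equal pair of $P$ have level $k-2$, and those of the block on an unequal pair have level $k-3$. These blocks do not lie inside $B$, so by $(*)$ each has a dense edge. Hence the equal pairs of $P$ are equivalent and the unequal pairs are not. So $P$ occurs in $H[B]$, which contradicts Claim~\ref{clm:faith} and Lemma~\ref{lem:diag}(a).

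Thus $\pi_P\in A$ for all $P$, and the links force $S_-\subseteq A$. As $|S_-|=a-1$, no other vertex of $F$ lies in $A$. So $J$ lies in $B$, and by $(*)$ it is a planted copy.
\end{proof}

Recall that $|A|=an/m-s$. By Claim~\ref{clm:copies}, a perfect $F$-packing in $H$ contains at least $s$ disjoint planted copies of $J$, and these give $s$ disjoint triples in $\cS$. Conversely, $s$ disjoint triples give $s$ disjoint planted copies of $J$. Every $k$-set of level $1$ is an edge, so these extend to disjoint copies of $F$ meeting $A$ in $S_-$. The remaining vertices can be covered by $n/m-s$ copies of $F$ meeting $A$ in $S_0$. This proves Theorem~\ref{genthm}(i).

Finally, take $H$ with $\cS=\emptyset$. Given any class of any $k$-partite realisation of $F$, we can embed $F$ in $H$ with this class in $A$ and the other classes in $B$. By Claim~\ref{clm:copies} the class has at least $a$ vertices. So $\sigma(F)=a/m=\delta$.\qed

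\section{Proof of the algorithmic part of Theorem~\ref{genthm}}\label{sec:alg}
Choose rational constants with
\[
1/n_0\ll\xi\ll\eta\ll1/m,
\]
and note that $k,a,R,1/\delta\le m$. Let $H$ be an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge\delta n$. If $m\nmid n$ we answer NO, and if $n<n_0$ we use brute force. So assume that $m\mid n$ and $n\ge n_0$.

\subsection{Finding the space barrier}
For each $(k-1)$-set $X$, the algorithm takes a set $A_1$ of $\delta n$ neighbours of $X$ and tests whether its complement $B_1$ satisfies
\begin{equation}\label{eq:sparse}
e(H[B_1])\le2\xi n^k.
\end{equation}
If every test fails, it answers YES. To see that this is correct, suppose that $H$ has no perfect $F$-packing. Apply Lemma~\ref{lem:GHZ} to the complete $k$-partite $k$-graph on the colour classes of $F$, and let $B_0$ be the resulting set. By averaging, some $(k-1)$-set $X\subseteq B_0$ has at most $\xi n$ neighbours in $B_0$. For this $X$ we have $|B_1\setminus B_0|=|A_1\cap B_0|\le\xi n$, which gives~\eqref{eq:sparse}.

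So fix $A_1$ and $B_1$ satisfying~\eqref{eq:sparse}. Let $A$ be the set of vertices which form an edge with at least $\eta n^{k-1}$ of the $(k-1)$-subsets of $B_1$. Put
\[
B:=V(H)\setminus A\qquad\text{and}\qquad s:=\delta n-|A|.
\]
Every $(k-1)$-set $X\subseteq B_1$ satisfies $|A_1\setminus N(X)|\le|N(X)\cap B_1|$. Summing over $X$, at most $2k\xi n^k$ non-edges have exactly one vertex in $A_1$. Each vertex of $A_1\setminus A$ lies in at least $\eta n^{k-1}$ of these, and each vertex of $A\setminus A_1$ lies in at least $\eta n^{k-1}$ edges of $H[B_1]$. Therefore
\[
|s|\le|A\triangle A_1|\le4k\xi n/\eta\le\sqrt\xi n.
\]

Call a $k$-set \emph{missing} if it has exactly one vertex in $A$ and is not an edge. There are at most $2\sqrt\xi n^k$ missing sets. Call a vertex \emph{typical} if it lies in at most $2k\eta n^{k-1}$ missing sets.

Every $v\in B$ is typical. Indeed, $v$ lies in at most $(\eta+\sqrt\xi)n^{k-1}$ edges of $H[B]$, and each $(k-1)$-set $X\subseteq B$ satisfies $|A\setminus N(X)|\le\sqrt\xi n+|N(X)\cap B|$; now sum over those $X$ which contain $v$. By counting missing sets, at most $\xi^{1/3}n$ vertices of $A$ are not typical.

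A set of vertices is \emph{small} if it has size at most $\xi^{1/4}n$. An embedding of a subgraph of $F$ \emph{respects} a set $S\subseteq V(F)$ if it sends the vertices in $S$ to $A$ and all others to $B$.

\begin{claim}\label{clm:extend}
Let $(Q,S)$ be one of $(\emptyset,S_0)$, $(\emptyset,S_+)$, $(J,S_0)$ and $(Q_P,S_P)$, and let $W$ be small. Suppose that an embedding of $Q$ in $H$ respects $S$, and that every vertex of $Q$ lying in an edge outside $Q$ has a typical image. Then it extends to an embedding of $F$ which respects $S$ and whose new vertices avoid $W$.
\end{claim}

\begin{proof}
Map the other vertices of $F$ independently and uniformly into $A\setminus W$ or $B\setminus W$, as prescribed by $S$. Both sets have size at least $n/2m$. An edge outside $Q$ has exactly one vertex in $S$ and at most one in $Q$. So it is mapped to a missing set with probability at most $k!\cdot2k\eta(2m)^k$. The map fails to be injective with probability $O(1/n)$. Since $\eta\ll1/m$, some outcome is an embedding.
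\end{proof}

\subsection{A criterion for a perfect packing}
The \emph{saving} of a copy $F'$ of $F$ is $a-|V(F')\cap A|$.

\begin{claim}\label{clm:crit}
$H$ has a perfect $F$-packing if and only if it has a (possibly empty) $F$-packing in which every copy has positive saving and the total saving is at least $s$.
\end{claim}

\begin{proof}
The savings in a perfect $F$-packing sum to $an/m-|A|=s$. Discarding the copies whose saving is not positive proves the forward implication.

For the converse, take a minimal packing as in the claim. It has at most $|s|$ copies, and its total saving is $s+b$ for some $0\le b\le a|s|$. We enlarge it in three stages. In the first two stages the packing has $O(\xi^{1/3}n)$ copies, so the used vertices and the non-typical vertices together form a small set $W$.

First consider each uncovered non-typical vertex $v$ in turn. As $v\in A$, it forms an edge with at least $\eta n^{k-1}/2$ of the $(k-1)$-subsets of $B\setminus W$. By Lemma~\ref{lem:erdos} there is a copy of $J$ whose vertex of colour $1$ is $v$ and whose other vertices lie in $B\setminus W$. Claim~\ref{clm:extend} extends it to a copy of $F$ of saving $0$, which we add to the packing. Second, use Claim~\ref{clm:extend} to add $b$ copies of $F$ respecting $S_+$. The total saving is now exactly $s$.

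So for some $N\ge n/2m$, there remain $aN$ vertices of $A$ and $(m-a)N$ vertices of $B$, all typical. Split them into sets $V_x$ $(x\in V(F))$ of size $N$, where $V_x\subseteq A$ if $x\in S_0$ and $V_x\subseteq B$ otherwise. Form the $m$-partite $m$-graph on these sets whose edges are the tuples $(v_x)$ such that $x\mapsto v_x$ embeds $F$. Among the $N^{m-1}$ tuples containing a given vertex, the proportion which send a given edge of $F$ to a missing set is at most $2k\eta(2m)^k$. As $\eta\ll1/m$, Lemma~\ref{lem:DH} gives a perfect matching, and this completes the packing.
\end{proof}

In particular, if $s\le0$ the algorithm answers YES. From now on $s\ge1$.

\subsection{Bounding the target}
We define a reflexive and symmetric relation $\approx$ on $B$. For distinct $x,y\in B$, let $x\approx y$ if, for at least half of the $(k-3)$-sets $X\subseteq A$, the set $X\cup\{x,y\}$ has at least $\delta n/2$ neighbours in $A$.

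\begin{claim}\label{clm:gain}
Let $W$ be small. Every occurrence of a diagram $P\in\cP$ in $(H[B],\approx)$ extends to a copy of $F$ which has saving at least $2R$ and whose new vertices avoid $W$.
\end{claim}

\begin{proof}
Let $x,y\in B$ be distinct. If $x\approx y$, then at least $\eta n^{k-2}$ of the $(k-2)$-subsets of $A$ form an edge with $\{x,y\}$. If $x\not\approx y$, then by the codegree condition, for at least half of the $(k-3)$-sets $X\subseteq A$ the set $X\cup\{x,y\}$ has at least $\delta n/2$ neighbours in $B$. So at least $\eta n^{k-2}$ sets consisting of $k-3$ vertices of $A$ and one vertex of $B$ form an edge with $\{x,y\}$.

In both cases, at least $\eta n^{k-2}/2$ of these sets avoid $W$, the non-typical vertices and any $m$ further vertices. By Lemma~\ref{lem:erdos} they contain a complete $(k-2)$-partite $(k-2)$-graph with classes of size $3$. In the first case all its classes lie in $A$. In the second case each of its edges has exactly one vertex in $B$, so one class lies in $B$ and the others lie in $A$.

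We can therefore embed the blocks on the marked pairs of $P$ one after another, and then put the isolated vertices of $Q_P$ in $B\setminus W$. This gives an embedding of $Q_P$ which respects $S_P$ and uses only typical vertices. Now apply Claim~\ref{clm:extend} and recall that $|S_P|\le a-2R$.
\end{proof}

The algorithm greedily finds a maximal collection of vertex-disjoint occurrences of members of $\cP$ in $(H[B],\approx)$. Suppose that there are at least $s/2R$ of them. As $s\le\sqrt\xi n$, repeated use of Claim~\ref{clm:gain} extends $\lceil s/2R\rceil$ of them to disjoint copies of $F$ with total saving at least $s$. By Claim~\ref{clm:crit} the algorithm may answer YES.

Otherwise the occurrences cover fewer than $s/2$ vertices. Deleting these from $H[B]$ leaves a $k$-graph $G$ in which no member of $\cP$ occurs, and $\delta_{k-1}(G)\ge\delta_{k-1}(H)-|A|-s/2$. By Lemma~\ref{lem:diag}(b),
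\begin{equation}\label{eq:key}
\big(\delta_{k-1}(H)-\delta n\big)+s/2\le g(n)+C_0 .
\end{equation}
In particular $s\le2g(n)+2C_0$. The algorithm outputs the vertex sets of all copies of $F$ with positive saving, weighted by their savings, together with the target $s$. By Claim~\ref{clm:crit} this instance is equivalent to the original one. Every step enumerates only sets of bounded size, so the running time is polynomial.

Finally, if $\delta_{k-1}(H)\ge\delta n+g(n)+C_0$ then~\eqref{eq:key} is impossible, so the algorithm must have answered YES. Thus Theorem~\ref{genthm}(ii) holds for any $C\ge\max\{2C_0,n_0\}$.\qed

\section{Proofs of Theorems~\ref{thm:ladner}--\ref{thm:error}}\label{sec:app}
In each proof we choose a Turing machine, obtain $\varphi$ from Lemma~\ref{lem:TM}, and let $F$ be given by Theorem~\ref{genthm}. Clearly $\pack(F,\delta)$ is in NP. Lemma~\ref{lem:TM} and Theorem~\ref{genthm}(i) give the following reduction.
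\begin{itemize}
\item[$(\dagger)$] If $j\ge|\cS|+s+k$ and $T(j)<\infty$, then in time $T(j)^{O(1)}$ we can transform $(\cS,s)$ into an equivalent instance of $\pack(F,\delta)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:ladner}]
Let $h$ be as in Lemma~\ref{lem:pad}. Fix a polynomial time reduction from SAT to triple packing, and an integer $c$ such that a formula of length $\ell\ge2$ is sent to an instance with $|\cS|+s+k\le\ell^c$. Take a machine which, on input $1^j$, computes $\ell:=\lfloor j^{1/c}\rfloor$, counts up to $\ell^{h(\ell)}$ and halts.

Then $T(\ell^c)$ is polynomial in $\ell+\ell^{h(\ell)}$, so $(\dagger)$ gives a polynomial time reduction from $\mathrm{SAT}_h$ to $\pack(F,\delta)$. Hence $\pack(F,\delta)$ is not in P.

Since $h$ tends to infinity, $T(j)$ grows faster than every polynomial, and so $g(n)=n^{o(1)}$. By Theorem~\ref{genthm}(ii), Lemma~\ref{lem:kernel} and the Cook--Levin theorem, an $n$-vertex instance of $\pack(F,\delta)$ can be converted in polynomial time into an equivalent Boolean formula of length $n^{o(1)}$. Suppose that SAT has a polynomial time Turing reduction to $\pack(F,\delta)$. Then for some constant $b$, a formula of large length $\ell$ can be decided in time $\ell^b$ using queries about formulas of length at most $\sqrt\ell$. Answering these recursively gives an algorithm whose running time satisfies $t(\ell)\le\ell^b(1+t(\sqrt\ell))$. So $t(\ell)=O(\ell^{2b+1})$, contradicting P$\ne$NP.

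For $\delta'<\delta$, apply Theorem~\ref{genthm}(i) without a model and with $n\ge(s+k)/(\delta-\delta')$. This reduces triple packing to $\pack(F,\delta')$ in polynomial time. The case $\delta'>\delta$ is covered by Theorem~\ref{thm:HT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Take the machine which erases its input and then simulates the given machine. If the latter halts, then $T(j)=O(j+1)$, and $\pack(F,\delta)$ is NP-complete by $(\dagger)$. Otherwise $g$ is identically zero, so $\pack(F,\delta)$ is in P by Theorem~\ref{genthm}(ii) and Lemma~\ref{lem:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Take a machine with $T(i)=2^{\Theta(i^{1/j})}$, so that $g(n)=\Theta(\log^jn)$. The upper bound follows from Theorem~\ref{genthm}(ii) and Lemma~\ref{lem:kernel}.

Under ETH, the independent set problem in $N$-vertex graphs of maximum degree three cannot be solved in time $2^{o(N)}$~\cite{IPZ,JS}. It is a case of triple packing with $s\le|\cS|=N$: replace each vertex by its set of incident edges, padded with private points to size three. By $(\dagger)$ it reduces in time $2^{O(N^{1/j})}$ to an instance of $\pack(F,\delta)$ with $\log^jn=O(N)$. This gives the lower bound.
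\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Use Theorem~\ref{genthm}(i) with $\cS=\emptyset$ and $s=1$, together with Theorem~\ref{genthm}(ii). For all large multiples $n$ of $m$ we get
\[
g\big(\lfloor n^{1/C}\rfloor-1\big)-k\le e(n)\le g(n)+C.
\]
For (i) take $T(j)=2^{\Theta(j)}$. For (ii) take $T(j)=2^{\Theta(2^j)}$, so that $g(n)=\log\log n+O(1)$. For (iii) let the machine, on input $1^j$, count up to the least $N$ with $f(N)\ge2j$. Then $g$ tends to infinity and $g(n)\le f(n)/2$.
\end{proof}

\section{Concluding remarks}
We have answered Problem~\ref{prob} for $k\ge7$, but not for smaller uniformities. The main use of this assumption is in Section~\ref{sec:hard}, where the edges of level $3$ have to be complete while those of levels $k-3$ and $k-2$ carry the equivalence relation. It would be interesting to know whether intermediate problems exist for $k=3$, and whether a dichotomy survives for graphs, which is the setting of Yuster's question~\cite{Yuster}.

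Our examples are intermediate at exactly one density, namely $\sigma(F)$, and they are very far from complete. So they leave room for a dichotomy within a restricted class of $k$-graphs. In view of Theorem~\ref{thm:HT} and~\cite{Han}, a natural case to settle is $\pack(F,\sigma(F))$ for all complete $k$-partite $k$-graphs $F$.

\end{document}
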